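\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\calP}{\mathcal P}
\newcommand{\calF}{\mathcal F}
\newcommand{\ext}{{\rm ext}\,}
\newcommand{\exto}{{\rm ext}^\circ}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rea}{{\rm Re}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Bernoulli trials with three sequences of parameters]
{Boundaries from Bernoulli trials with three sequences of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary problem is solved for a family of weighted Pascal graphs that
depends on three sequences. This gives the boundary of every generalized
Stirling triangle, and of every two-colour urn with feedback.
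\end{abstract}
\maketitle

\section{Introduction}

\noindent
De Finetti's theorem identifies the ergodic coin-tossing processes among those
for which all orders of a given number of heads and tails are equally likely.
If the orders are weighted instead, by a product of weights along the
corresponding lattice path, the same question becomes the {\it boundary
problem} for a weighted Pascal graph. The ergodic processes are always totally
ordered \cite{GP2,G}, but they have been listed only for special weights.

A basic family is formed by Kerov's generalized Stirling triangles
\cite{Kerov}. Here a head has weight $1$, and a tail after $n$ trials with $h$
heads has weight $a_n+b_h$. Gnedin \cite{G}, building on
\cite{Kerov,Pitman,GP1}, treated four situations: $\sup b_h=\infty$, $b_h\equiv0$,
$a_n\equiv0$, and linear weights. He also extended the result of \cite{GO} on
the Eulerian triangle to a two-parameter family. The answers look quite
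different from one another. Sometimes a family of measures given by product
formulas is ergodic, sometimes these measures split into countably many
components, and for certain linear weights they split into a continuum of
components.

We solve the problem for arbitrary sequences $(a_n)$ and $(b_h)$, with no
assumption of monotonicity or regular growth. To our knowledge this case has
remained open. We work in a larger family of graphs, depending on three
sequences, which is symmetric in heads and tails and also includes the
Eulerian triangles and the urns with feedback. The main result,
Theorem~\ref{main}, shows that the three types of behaviour just mentioned are
the only ones. It distinguishes them by convergence of explicit series, and
lists the extremes in each case. Proposition~\ref{finite} does the same for the
extremes with finitely many heads or tails.

The method rests on a martingale which is a function of the current numbers of
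heads and tails. If its variance is unbounded, two independent copies of the
process cross infinitely often, and the process is ergodic. Otherwise the
martingale converges, and we condition on the limiting behaviour of the path.
In both cases the order argument of \cite{GP1,GP2,G} is used to show that no
extreme has been missed.

\section{Weighted Pascal graphs}

\noindent
We keep the notation of \cite{G}. The edges $(h,t)\to(h+1,t)$ and
$(h,t)\to(h,t+1)$ of $\Z_+^2$, called a head and a tail, carry positive weights
$w_1(h,t)$ and $w_0(h,t)$. The weight of a finite path is the product of the
weights of its edges. Paths start at $0=(0,0)$ unless stated otherwise, and
$d(s)$ is the total weight of the paths ending at $s$. The random infinite path
is $S_n=(H_n,T_n)$, and $H_\infty,T_\infty$ are the limits of its coordinates.

The class $\calP$ consists of the laws of $S$ under which a finite path ending
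at $s$ has probability equal to its weight times $\phi(s)$, for some
{\it probability function} $\phi$. Such functions are the nonnegative solutions
of
\begin{equation}\label{rec}
\phi(h,t)=w_1(h,t)\phi(h+1,t)+w_0(h,t)\phi(h,t+1),\qquad \phi(0,0)=1.
\end{equation}
The set $\calP$ is convex and weakly compact. It does not change if the weights
of paths are multiplied by a positive function of their endpoints.

Let $Q_s$ be the distribution on the paths ending at $s$ that is proportional
to their weights. An infinite path $\gamma$ is {\it regular} if the
finite-dimensional distributions of $Q_{\gamma_n}$ converge. The limit
$P^\gamma\in\calP$ is then {\it induced} by $\gamma$, and $\exto\calP$ is the
set of all induced measures. We use the following standard facts (see
\cite{Dynkin} and \cite[Sections 2, 3]{G}). For each $P\in\calP$, the path $S$
is $P$-a.s.\ regular, $P^S$ is $P$-a.s.\ extreme, and $P$ is the expectation of
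$P^S$. Moreover, $P$ is extreme iff its tail sigma-algebra is trivial, iff $P^S$
is $P$-a.s.\ constant. Thus the {\it boundary} $\ext\calP$ is contained in
$\exto\calP$.

\section{Ordering of the extremes}

\noindent
In this section the weights are arbitrary. Write $P\preceq P'$ if the two laws
can be coupled so that $H_n\le H_n'$ for all $n$. This relation is preserved by
mixtures and weak limits. The functional
$$\kappa(P)=\sum_n2^{-n}E_PH_n$$
is affine, continuous and increasing. If $P\preceq P'$ and
$\kappa(P)=\kappa(P')$, then $P=P'$.

\begin{lemma}[\cite{GP2,G}]\label{order}
If regular paths $\gamma_n=(h_n,t_n)$ and $\gamma'_n=(h'_n,t'_n)$ satisfy
$h_n\le h'_n$ infinitely often, then $P^\gamma\preceq P^{\gamma'}$. Hence
$\exto\calP$ is totally ordered, and $\kappa$ is injective on it.
\end{lemma}
\begin{proof}
When $h_n\le h_n'$, run $Q_{\gamma_n}$ and $Q_{\gamma'_n}$ backwards,
independently until they meet and together afterwards. The two paths cannot
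change order without meeting. Now let $n\to\infty$.
\end{proof}

The next fact was proved for directed polymers in
\cite[Proposition 4.18]{JRS}, under a condition on the weights that excludes
nontrivial measures with finitely many heads or tails. Such measures do occur
here, so we give a direct argument.

\begin{lemma}\label{closed}
The set $\ext\calP$ is closed.
\end{lemma}
\begin{proof}
Let extremes $P_j$ converge to $P$. By passing to a subsequence and by symmetry
we may assume that they strictly increase. Let $(h^j_n,t^j_n)$ induce $P_j$. By
Lemma~\ref{order}, $P_{j+1}$-a.s.\ we have $H_n>h_n^j$ for all large $n$. The
same holds $P$-a.s., because $P\succeq P_{j+1}$. Thus $P$-a.s.\
$P^S\succeq P_j$ for all $j$, and so $P^S\succeq P$. Since
$E_P\kappa(P^S)=\kappa(P)$, it follows that $P^S=P$ a.s.
\end{proof}

Under an extreme measure $H_\infty$ and $T_\infty$ are constant. There is at most
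one extreme with $H_\infty=m<\infty$, since it must be induced by the column
$h=m$. We denote it by $Q_{m,\infty}$, and define $Q_{\infty,m}$ symmetrically.
To a path that eventually stays in column $m$ assign a {\it relative weight}:
its weight up to $(m,t)$ divided by $\prod_{i<t}w_0(m,i)$, for large $t$. A law
on this countable set of paths belongs to $\calP$ exactly when it is
proportional to the relative weights. Therefore $Q_{m,\infty}$ exists iff the
relative weights have a finite sum.

The existing measures $Q_{m,\infty}$ increase with $m$. Let $Q_-$ be their
limit, or the last of them if there are finitely many. Define $Q_+$ in the same
way from the $Q_{\infty,m}$, and put $\kappa_\pm=\kappa(Q_\pm)$. By
Lemma~\ref{order}, $Q_-\preceq Q_+$. Decomposition into extremes gives, for
$P\in\calP$,
\begin{equation}\label{fin}
P(H_\infty<\infty)=1\ \Rightarrow\ P\preceq Q_-,\qquad
P(T_\infty<\infty)=1\ \Rightarrow\ P\succeq Q_+.
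\end{equation}
Let $\calF$ be the set consisting of all existing $Q_{m,\infty}$ and
$Q_{\infty,m}$, together with $Q_-$ and $Q_+$. By Lemma~\ref{closed},
$\calF\subset\ext\calP$.

\begin{lemma}\label{cover}
Every $P\in\exto\calP\setminus\calF$ satisfies $\kappa_-<\kappa(P)<\kappa_+$.
Consequently, if ${\mathcal G}\subset\ext\calP$ and
$\kappa({\mathcal G})\supset(\kappa_-,\kappa_+)$, then
$\exto\calP=\ext\calP=\calF\cup{\mathcal G}$.
\end{lemma}
\begin{proof}
Let $(h_n,t_n)$ induce $P$. If $h_n\to m<\infty$, then $P$ is a mixture of the
existing $Q_{j,\infty}$ with $j\le m$, and it dominates each of them. So it is
the largest of them. Bounded $t_n$ is symmetric. If $h_n,t_n\to\infty$, then
$Q_-\preceq P\preceq Q_+$. Both claims now follow from the injectivity of
$\kappa$.
\end{proof}

\section{Triangles with three sequences of parameters}

\noindent
Let $(x_h)$, $(y_t)$, $(c_n)$ be real sequences, indexed from $0$, with
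$$y_t<c_{h+t}<x_h\qquad\text{for all }(h,t)\in\Z_+^2.$$
Then $y_t<c_n<x_h$ whenever $n\ge\max(h,t)$. In particular
$\sup y\le\inf x$. Define
\begin{equation}\label{weights}
w_1(h,t)=\frac{c_{h+t}-y_t}{x_h-y_t},\qquad
w_0(h,t)=\frac{x_h-c_{h+t}}{x_h-y_t}.
\end{equation}
These weights add up to $1$, so they are the transition probabilities of a
measure $P^*\in\calP$. They do not change when a constant is added to all
parameters. The substitution $(x,y,c)\mapsto(-y,-x,-c)$ exchanges heads and
tails.

The identity $\theta-c_{h+t}=w_1(h,t)(\theta-x_h)+w_0(h,t)(\theta-y_t)$ shows
that
\begin{equation}\label{phi}
\phi_\theta(h,t)=
\frac{\prod_{j<h}(\theta-x_j)\prod_{i<t}(\theta-y_i)}{\prod_{k<h+t}(\theta-c_k)}
\end{equation}
solves (\ref{rec}). This algebra is classical in spline theory, where
(\ref{weights}) are the coefficients of de Boor's and the knot insertion
recursions, and (\ref{phi}) underlies Marsden's identity \cite{deBoor}. For the
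connection with urns see \cite{Goldman}.

When $\phi_\theta\ge0$ we write $P_\theta$ for the corresponding measure, and we
put $P_\infty=P^*$, the limit as $|\theta|\to\infty$. Nonnegativity holds for
$\theta\ge\sup x$ and for $\theta\le\inf y$. It also holds for $\theta=x_m$ if
$x_m>x_j$ for all $j<m$, and then $H_\infty\le m$. Letting $m$ run through such
record indices and using (\ref{fin}), we get the first of the two symmetric
relations
\begin{equation}\label{ends}
P_{\sup x}\preceq Q_-,\qquad Q_+\preceq P_{\inf y}.
\end{equation}
An infinite supremum or infimum is read here as $\theta=\infty$.

We first determine $\calF$. The criterion for $Q_{\infty,m}$ is obtained from
the following one by symmetry.

\begin{proposition}\label{finite}
The measure $Q_{m,\infty}$ exists if and only if
\begin{equation}\label{crit}
\sum_{t\ge m}\frac{c_{h+t}-y_t}{(x_h-y_t)(x_m-c_{h+t})}<\infty
\end{equation}
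for every $h<m$ with $x_h\ge x_m$.
\end{proposition}
\begin{proof}
Denote the terms in (\ref{crit}) by $u(h,t)$. In the region $h\le m\le t$,
divide both weights by $x_m-c_{h+t}$ and multiply $w_0$ by $x_m-y_t$. This
changes the weight of a path by a function of its endpoints. The new weights of
a head and a tail are $u(h,t)$ and $1-(x_m-x_h)u(h,t)$. Let $G(h,t)$ be the
total new weight of the paths from $(h,t)$ that eventually stay in column $m$.
Then $G(m,t)=1$, and for $h<m$
\begin{equation}\label{G}
G(h,t)=\sum_{k\ge t}\Big[u(h,k)\prod_{t\le i<k}\big(1-(x_m-x_h)u(h,i)\big)\Big]
G(h+1,k).
\end{equation}
The measure $Q_{m,\infty}$ exists iff $G(h,m)<\infty$ for all $h\le m$.

If $x_h<x_m$, the sum of the coefficients in (\ref{G}) telescopes. It is at most
$1/(x_m-x_h)$, with equality when $\sum_tu(h,t)=\infty$. If $x_h\ge x_m$, the
sum is bounded in $t$ when $\sum_tu(h,t)<\infty$, and is infinite otherwise.
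Sufficiency follows by downward induction on $h$.

For necessity we claim that if $\sum_tu(j,t)<\infty$ for some $1\le j<m$, then
(\ref{crit}) holds for all $h<m$ with $x_h\ge x_m$. The sequence $(c_n)$ lies in
$(y_0,x_0)$. The sequence $(y_t)$ is bounded too, for otherwise $u(j,t)$ would
not tend to $0$. Put
$$\Pi_h(N)=\prod_{t=m}^{N-1}\big(1+(x_h-y_t)u(h,t)\big)
=\prod_{t=m}^{N-1}\frac{x_m-y_t}{x_m-c_{h+t}}.$$
With positive constants $C_h$ we have
$$\Pi_h(N)=C_h\,\Pi_0(N)\Big/\prod_{k=N}^{N+h-1}(x_m-c_k).$$
By assumption $\Pi_j$ is bounded. Since $\Pi_0\ge1$ and $x_m-c_k$ is bounded
above, $\Pi_0$ is bounded and $x_m-c_k\ge\delta>0$ for $k\ge m$. Hence every
$\Pi_h$ is bounded. If $x_h\ge x_m$, then $x_h-y_t>x_m-c_t\ge\delta$, and the
claim follows.

Now suppose that (\ref{crit}) fails for some $h<m$ with $x_h\ge x_m$. By the
claim, $\sum_tu(j,t)=\infty$ for all $h\le j<m$. Let $h'$ be the largest index
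below $m$ with $x_{h'}\ge x_m$. By (\ref{G}), $G(h'+1,\cdot)$ is a positive
constant, and so $G(h',m)=\infty$.
\end{proof}

\begin{proposition}\label{unb}
If $\sup x=\infty$ and $\inf y=-\infty$, then $Q_-=Q_+=P^*$ and
$\exto\calP=\ext\calP=\calF$.
\end{proposition}
\begin{proof}
By (\ref{ends}), $P^*\preceq Q_-\preceq Q_+\preceq P^*$. Apply
Lemma~\ref{cover}.
\end{proof}

In all other cases there is a real $\theta$ with $\theta>\sup x$ or
$\theta<\inf y$. Apply to all parameters the substitution
\begin{equation}\label{mob}
v\mapsto 1/(\theta-v).
\end{equation}
It preserves their order and makes them bounded. It multiplies $w_1$ by
$(\theta-x_h)/(\theta-c_{h+t})$ and $w_0$ by $(\theta-y_t)/(\theta-c_{h+t})$.
So $\calP$ is unchanged, and $P_\theta$ takes the role of $P^*$. It remains to
treat bounded parameters.

\section{Bounded parameters}

\noindent
Let all parameters lie in $[-K,K]$, and let
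$\Theta=(\R\cup\{\infty\})\setminus[\inf y,\sup x]$, an open arc of the
projective line. Put $\xi_n=x_{H_n}$ if the step from $S_n$ is a head,
$\xi_n=y_{T_n}$ if it is a tail, and $\Delta_n=\xi_n-c_n$. Define
$$U(h,t)=\sum_{j<h}x_j+\sum_{i<t}y_i-\sum_{k<h+t}c_k,$$
so that $U(S_n)=\Delta_0+\dots+\Delta_{n-1}$. On each level $h+t=n$ the function
$U$ strictly increases with $h$.

Call the parameters {\it separated} if $\sup y<\inf x$. In that case let
$\gamma^*$ be the path whose step from level $n$ is a head iff
$c_n>(\sup y+\inf x)/2$. For each integer $z$ such that $\gamma_n^*+(z,-z)$
eventually lies in $\Z_+^2$, let $A_z$ be the event that
$S_n=\gamma^*_n+(z,-z)$ for all large $n$. The classification depends on two
conditions.

\medskip
\begin{itemize}
\item[(D)] One of the series $\sum_k(c_k-y_k)$, $\sum_k(x_k-c_k)$ converges, or
the parameters are separated and $\sum_n|\Delta_n|$ converges along $\gamma^*$.
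\item[(L)] The sequences $(x_k)$ and $(y_k)$ have a common limit and, after this
limit is shifted to $0$,
$$W:=\sum_k(x_k^2+y_k^2-c_k^2)<\infty.$$
\end{itemize}
\medskip

If the common limit is $0$, then $y_k\le0\le x_k$ and
$|c_k|\le\max(x_k,|y_k|)$, so the terms of $W$ are nonnegative. We then put
$$\ell=\sum_kx_k-\sum_k(c_k-y_k),\qquad r=\sum_ky_k+\sum_k(x_k-c_k).$$
Here $\ell=-\infty$, respectively $r=+\infty$, whenever the second series in
the formula diverges. Under (L) define
\begin{gather}
L(\lambda)=\prod_{k\ge0}
\frac{(1+\lambda c_k)\,e^{\lambda(x_k+y_k-c_k)}}{(1+\lambda x_k)(1+\lambda y_k)},
\qquad L_s(\lambda)=L(\lambda)\,\phi_{-1/\lambda}(s),\label{L}\\
f_s(z)=\frac1{2\pi i}\int_{\mathcal C}e^{-\lambda z}L_s(\lambda)\,d\lambda .
\label{f}
\end{gather}
The contour $\mathcal C$ is directed upwards. It consists of the rays
$\arg\lambda=\pm3\pi/4$ if $y_k=0$ for all large $k$, and of the rays
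$\arg\lambda=\pm\pi/4$ if $x_k=0$ for all large $k$. Otherwise it is the
imaginary axis.

\begin{theorem}\label{main}
For bounded parameters $\exto\calP=\ext\calP$, and the boundary is as follows.
\begin{itemize}
\item[\rm(i)] If neither {\rm(D)} nor {\rm(L)} holds, then
$\ext\calP=\calF\cup\{P_\theta:\theta\in\Theta\}$.
\item[\rm(ii)] If {\rm(D)} holds and {\rm(L)} does not, the boundary is
countable. For separated parameters it consists of $\calF$ and all the measures
$P^*(\,\cdot\,|A_z)$. Otherwise it is $\calF$.
\item[\rm(iii)] If {\rm(L)} holds, then
$\ext\calP=\calF\cup\{R_z:\ell<z<r\}$, where $R_z$ has the probability function
$s\mapsto f_s(z)/f_0(z)$. These $R_z$ are distinct, and every path along which
$U\to z\in(\ell,r)$ induces $R_z$.
\end{itemize}
In cases {\rm(ii)} and {\rm(iii)} no $P_\theta$ with $\theta\in\Theta$ is
extreme.
\end{theorem}

The interval in (iii) may be empty. The proof occupies the rest of this
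section.

\subsection{A dichotomy}

Under $P^*$ the process $U(S_n)$ is a martingale with conditional variances
$$\sigma_n^2=(x_{H_n}-c_n)(c_n-y_{T_n}).$$
Put $\Gamma=\sum_n\sigma_n^2$. We use two standard facts \cite{Durrett,Williams}.
A martingale with bounded increments converges a.s.\ where the sum of its
conditional variances is finite, and has $\limsup=+\infty$, $\liminf=-\infty$
a.s.\ elsewhere. If the densities of $P$ with respect to $P^*$ on the first $n$
steps have a finite limit $P$-a.s., then $P\ll P^*$.

Let $V$ be defined like $U$, with each parameter replaced by its square.

\begin{lemma}\label{dich}
{\rm(a)} If $U$ and $V$ are bounded along some infinite path, then
$E^*\Gamma<\infty$.

{\rm(b)} If $E^*\Gamma=\infty$, then $\Gamma=\infty$ $P_\theta$-a.s.\ for every
$\theta\in\Theta$.

{\rm(c)} If $E^*\Gamma<\infty$, then for every $\theta\in\Theta$ we have
$P_\theta\ll P^*$, and $P_\theta$ is not extreme.
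\end{lemma}
\begin{proof}
(a) From $(h,t+1)$ to $(h+1,t)$ the function $U$ changes by $x_h-y_t>0$, and $V$
by $x_h^2-y_t^2$. Hence $|V(s)-V(s')|\le2K|U(s)-U(s')|$ for $s,s'$ on the same
level. Both $\Delta_n^2$ and $\xi_n^2-c_n^2$ have conditional mean $\sigma_n^2$,
so
\begin{equation}\label{UV}
m_n:=E^*\sum_{k<n}\sigma_k^2=E^*U(S_n)^2=E^*V(S_n).
\end{equation}
Comparing $S_n$ with the given path yields $m_n\le C+2K\sqrt{m_n}$. Thus $m_n$
is bounded.

(b) The density of $P_\theta$ with respect to $P^*$ on the first $n$ steps is
\begin{equation}\label{dens}
\phi_\theta(S_n)=\prod_{k<n}\Big(1-\frac{\Delta_k}{\theta-c_k}\Big).
\end{equation}
So under $P_\theta$ the conditional mean of $\Delta_n$ is
$-\sigma_n^2/(\theta-c_n)$, and that of $\Delta_n^2$ is $O(\sigma_n^2)$. It
follows that $P_\theta$-a.s.\ on $\{\Gamma<\infty\}$ the series $\sum\Delta_n^2$
converges, and so does $\sum\beta_n\Delta_n$ for any given bounded sequence of
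constants $\beta_n$. On this event, therefore, $U(S_n)$,
$V(S_n)=\sum_{k<n}(\Delta_k^2+2c_k\Delta_k)$ and (\ref{dens}) all have finite
limits. By (a), the event is null if $E^*\Gamma=\infty$.

(c) For finite $\theta$ apply (\ref{mob}). This multiplies each $\sigma_n^2$ by
a factor bounded away from $0$ and $\infty$. The old $P^*$ becomes the member of
the new family (\ref{phi}) with parameter $0$, a point of the new arc $\Theta$.
Since $\Gamma<\infty$ $P^*$-a.s., part (b) for the new triangle gives
$E_\theta\Gamma<\infty$. By the proof of (b), the density (\ref{dens}) has a
finite limit $P_\theta$-a.s., whence $P_\theta\ll P^*$. Finally, $\lim U(S_n)$
is a tail variable with $P^*$-variance $E^*\Gamma>0$, so $P^*$ is not extreme.
The same argument in the new triangle applies to $P_\theta$.
\end{proof}

Suppose that $E^*\Gamma<\infty$ and that $\kappa(P^S)\le k$ holds $P^*$-a.s. By
(c), $\kappa(P_\theta)\le k$ for all $\theta\in\Theta$. Letting
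$\theta\uparrow\inf y$ and using (\ref{ends}), we obtain
\begin{equation}\label{span}
E^*\Gamma<\infty,\quad \kappa(P^S)\le k\ \ P^*\text{-a.s.}
\quad\Longrightarrow\quad\kappa_+\le k .
\end{equation}

\subsection{The case of infinite variance}

\begin{proposition}\label{inf}
If $E^*\Gamma=\infty$, then
$\exto\calP=\ext\calP=\calF\cup\{P_\theta:\theta\in\Theta\}$.
\end{proposition}
\begin{proof}
Let $S,S'$ be independent with law $P^*$. The martingale $U(S_n)-U(S'_n)$ has
bounded increments, and by Lemma~\ref{dich}(b) its conditional variances have an
infinite sum a.s. So it changes sign infinitely often, and so does $H_n-H_n'$.
By Lemma~\ref{order}, $P^S=P^{S'}$ a.s. Hence $P^S$ is constant and $P^*$ is
extreme. After the substitution (\ref{mob}) the same argument applies to each
$P_\theta$.

The function $\kappa(P_\theta)$ is continuous on the closure of the arc
$\Theta$. By (\ref{ends}), its range on $\Theta$ contains $(\kappa_-,\kappa_+)$.
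Apply Lemma~\ref{cover}.
\end{proof}

\subsection{The case of countable boundary}

When $E^*\Gamma<\infty$, the martingale $U(S_n)$ converges $P^*$-a.s.\ to a
finite limit $Z$, and $\Delta_n\to0$. Part (a) below extends the argument of
\cite{Pitman,G} for independent trials.

\begin{proposition}\label{count}
Let $E^*\Gamma<\infty$.

{\rm(a)} If the parameters are separated, then {\rm(D)} holds, every $A_z$ has
positive probability, and
$\exto\calP=\ext\calP=\calF\cup\{P^*(\,\cdot\,|A_z)\}_z$.

{\rm(b)} If $P^*(H_\infty<\infty)=1$ or $P^*(T_\infty<\infty)=1$, then {\rm(D)}
holds and $\exto\calP=\ext\calP=\calF$.
\end{proposition}
\begin{proof}
(a) Let $\delta=\inf x-\sup y$. A step that differs from the step of $\gamma^*$
at the same level has $|\Delta_n|\ge\delta/2$. Hence the union of the $A_z$ has
probability $1$. The probability of not making a prescribed step from $(h,t)$
is $|\Delta_n|/(x_h-y_t)$, where $\Delta_n$ refers to that step, and the
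denominator lies in $[\delta,2K]$. So $P^*(A_z)>0$ iff $\sum|\Delta_n|$
converges along $\gamma^*+(z,-z)$. The terms of this series are $x_h-c_n$ for
heads and $c_n-y_t$ for tails. Changing $z$ shifts the ranges of $h$ and $t$,
and so alters the partial sums by a bounded amount. Thus the series converges
for all $z$, including $z=0$.

Since $A_z$ is a tail event, $P^*(\,\cdot\,|A_z)\in\calP$. This measure is
extreme because any two paths in $A_z$ eventually coincide. Let $\gamma$ be any
regular path. If it meets some $\gamma^*+(z,-z)$ infinitely often, it induces
$P^*(\,\cdot\,|A_z)$. Otherwise the difference between the numbers of heads of
$\gamma$ and $\gamma^*$ tends to $+\infty$ or $-\infty$, say to $+\infty$. Then
$P^S\preceq P^\gamma$ $P^*$-a.s., so $\kappa(P^\gamma)\ge\kappa_+$ by
(\ref{span}). By Lemma~\ref{cover}, $P^\gamma\in\calF$.

(b) By symmetry let $H_\infty<\infty$ a.s. Then $\kappa(P^S)\le\kappa_-$ a.s., so
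$\kappa_+=\kappa_-$ by (\ref{span}), and Lemma~\ref{cover} applies. For some $m$
we have $\sum_tw_1(m,t)<\infty$, hence $\sum_t(c_{m+t}-y_t)<\infty$. The partial
sums of this series differ from those of $\sum_k(c_k-y_k)$ by at most $2mK$.
\end{proof}

\subsection{The case of a common limit}

Suppose $E^*\Gamma<\infty$ and $x_k,y_k\to0$. Then $c_k\to0$, and
$$\ell_m:=\lim_tU(m,t)=\sum_{j<m}x_j-\sum_k(c_k-y_k)$$
increases to $\ell$. Similarly $r_m:=\lim_hU(h,m)$ decreases to $r$. The
monotonicity of $U$ on levels shows that $\ell\le r$ and
\begin{equation}\label{Zrange}
Z\ge\ell\ \text{ on }\{H_\infty=\infty\},\qquad
Z\le r\ \text{ on }\{T_\infty=\infty\}.
\end{equation}
In the rest of this subsection we assume
\begin{equation}\label{stand}
E^*\Gamma<\infty,\qquad x_k,y_k\to0,\qquad \ell<\infty,\qquad r>-\infty .
\end{equation}

Call $x_j$ for $j\ge H_\infty$, and $y_i$ for $i\ge T_\infty$, the {\it unused}
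parameters. Let $N(g)$ be the sum of a function $g$ over them. If
$P^*(H_\infty=m)>0$, then $\ell_m$ is a value of $Z$ and is finite, so
$\ell<\infty$ forces $\sum x_j<\infty$. The same holds for tails. Thus the
unused parameters are a.s.\ absolutely summable.

\begin{lemma}\label{sum}
Under {\rm(\ref{stand})} condition {\rm(L)} holds. For every complex-valued
$g\in C^2(\R)$ with $g(0)=g'(0)=0$ we have, $P^*$-a.s.,
\begin{equation}\label{ident}
\sum_n\big(g(\xi_n)-g(c_n)\big)+N(g)=\sum_k\big(g(x_k)+g(y_k)-g(c_k)\big).
\end{equation}
\end{lemma}
\begin{proof}
Define $g_\varepsilon$ by $g_\varepsilon(0)=g_\varepsilon'(0)=0$ and
$g_\varepsilon''(v)=g''(v)1(|v|>\varepsilon)$. For $g_\varepsilon$ the identity
is a rearrangement of a finite sum. By Taylor's formula, the first series in
(\ref{ident}) equals
$$\sum_ng'(c_n)\Delta_n+\sum_n\int_{c_n}^{\xi_n}(\xi_n-v)g''(v)\,dv,$$
and likewise for $g_\varepsilon$. Let $\varepsilon\to0$. The martingale part for
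$g_\varepsilon$ converges in $L^2$ to that for $g$, because
$g'_\varepsilon\to g'$ uniformly. The second part converges a.s., since its
terms are dominated by $C\Delta_n^2$. Also $N(g_\varepsilon)\to N(g)$ a.s. So the
left side of (\ref{ident}) for $g_\varepsilon$ converges in probability to the
left side for $g$, which is finite.

For $g(v)=v^2$, the terms on the right side for $g_\varepsilon$ are nonnegative,
and Fatou's lemma gives $W<\infty$. For general $g$ we have
$|g'_\varepsilon(v)|\le C|v|$ on $[-K,K]$. Pairing $c_k$ with $x_k$ if $c_k\ge0$,
and with $y_k$ otherwise, we get
\begin{equation}\label{dom}
|g_\varepsilon(x_k)+g_\varepsilon(y_k)-g_\varepsilon(c_k)|
\le C(x_k^2+y_k^2-c_k^2).
\end{equation}
Dominated convergence completes the proof.
\end{proof}

The estimate (\ref{dom}), applied to $\log(1+\lambda v)-\lambda v$ near $v=0$,
also shows that the product $L$ converges to a meromorphic function whose zeros
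and poles are real and nonzero.

Let $\eta_0,\eta_1,\dots$ be standard exponential variables, independent of each
other and of $S$. Add to $Z$ the term $v(1-\eta_j)$ for each unused parameter
$v$, where $j$ is its index. The result is
\begin{equation}\label{Zt}
\widetilde Z=\begin{cases}
\ell-\sum_{j\ge H_\infty}x_j\eta_j\ \le\ \ell&\text{if }H_\infty<\infty,\\
Z\in[\ell,r]&\text{if }H_\infty=T_\infty=\infty,\\
r-\sum_{i\ge T_\infty}y_i\eta_i\ \ge\ r&\text{if }T_\infty<\infty.
\end{cases}
\end{equation}

\begin{lemma}\label{transform}
For imaginary $\lambda$,
$E^*[e^{\lambda\widetilde Z}\,|\,S_0,\dots,S_n]=L_{S_n}(\lambda)$.
\end{lemma}
\begin{proof}
Put $q(v)=(1+\lambda v)e^{-\lambda v}$. By (\ref{rec}),
$$M_n=\phi_{-1/\lambda}(S_n)=e^{\lambda U(S_n)}\prod_{k<n}\frac{q(\xi_k)}{q(c_k)}$$
is a $P^*$-martingale. Since $|q(v)|$ is at least $1$ and increases with $|v|$,
$$|M_n|\le\prod_{k<n}\Big|\frac{q(x_k)q(y_k)}{q(c_k)}\Big|\le\frac1{|L(\lambda)|}.$$
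Lemma~\ref{sum} with $g=\log q$ gives
$L(\lambda)M_\infty=e^{\lambda Z-N(g)}$. The right side equals
$E^*[e^{\lambda\widetilde Z}|S]$, because $Ee^{\lambda v(1-\eta_0)}=1/q(v)$. Now
condition on $S_0,\dots,S_n$.
\end{proof}

Thus $L_s$ is the transform of $\mu_s$, the conditional law of $\widetilde Z$
given any finite path ending at $s$. Let $J=(-\infty,r)$ if $y_k=0$ for all
large $k$, let $J=(\ell,\infty)$ if $x_k=0$ for all large $k$, and let $J=\R$
otherwise. In each case $J\supset(\ell,r)$.

\begin{lemma}\label{density}
On $J$ each $\mu_s$ has a continuous density, given by {\rm(\ref{f})}, and
$f_0>0$ on $J$.
\end{lemma}
\begin{proof}
Put $\rho_N=\sum_{k<N}(x_k+y_k-c_k)$. Suppose first that both $(x_k)$ and $(y_k)$
have infinitely many nonzero terms. One of the two sequences never vanishes,
since $y_t<x_h$ for all $h,t$. So $x_ky_k\ne0$ infinitely often. On the imaginary
axis the $k$th factor of $L$ has modulus at most
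$(1+|\lambda|^2\min(x_k^2,y_k^2))^{-1/2}$. Hence $L_s$ decays faster than any
power, and Fourier inversion applies.

By symmetry it remains to consider the case $y_k=0$ for $k\ge k_0$. Then
$\rho_N$ increases to $r$ for $N\ge k_0$. For $k\ge k_0$ we have $0<c_k<x_k$, and
the $k$th factor of $L$ is
$$\exp\int_{c_k}^{x_k}\frac{\lambda^2v}{1+\lambda v}\,dv,\qquad\text{where}\quad
\Rea\frac{\lambda^2v}{1+\lambda v}
=\frac{v\,(\Rea\lambda^2+v|\lambda|^2\Rea\lambda)}{|1+\lambda v|^2}.$$
So this factor has modulus at most $1$ in the two sectors
$\pi/2\le|\arg\lambda|\le3\pi/4$. Let $s=(h,t)$ and $N\ge\max(k_0,h+t)$. The
product of $\phi_{-1/\lambda}(s)$ and the first $N$ factors of $L$ is
$$e^{\lambda\rho_N}\,
\frac{\prod_{h+t\le k<N}(1+\lambda c_k)}
{\prod_{h\le j<N}(1+\lambda x_j)\prod_{t\le i<N}(1+\lambda y_i)}.$$
The rational function here is bounded on the imaginary axis and has only real
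nonzero poles, so it is bounded in the sectors. Thus
$|L_s(\lambda)|\le C_Ne^{\rho_N\Rea\lambda}$ in the sectors.

Let $\chi$ be smooth with compact support in $(-\infty,z_1]$, where $z_1<r$.
Choose $N$ with $\rho_N>z_1$, and put
$\hat\chi(\lambda)=\int\chi(z)e^{-\lambda z}dz$. Parseval's identity gives
$$\int\chi\,d\mu_s=\frac1{2\pi i}\int_{i\R}\hat\chi(\lambda)L_s(\lambda)\,d\lambda.$$
In the sectors $|\hat\chi(\lambda)|\le C|\lambda|^{-2}e^{-z_1\Rea\lambda}$, so the
contour can be turned to $\mathcal C$. On $\mathcal C$ the integrand of (\ref{f})
decays exponentially, uniformly in $z\le z_1$. Hence $f_s$ is continuous on $J$,
and Fubini's theorem gives $\int\chi\,d\mu_s=\int\chi f_s\,dz$.

We turn to positivity. If $c_k\ge0$, then
$$\frac{1+\lambda c_k}{1+\lambda x_k}
=\frac{c_k}{x_k}+\Big(1-\frac{c_k}{x_k}\Big)\frac1{1+\lambda x_k}$$
is a convex combination, and the same is true with $y_k$ in place of $x_k$ if
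$c_k<0$. So the $k$th factor of $L$ is the transform of a random variable $X_k$
whose law dominates a positive multiple of the law of
$x_k+y_k-c_k-x_k\eta_0-y_k\eta_1$. This $X_k$ is centred and has variance
$x_k^2+y_k^2-c_k^2$. For independent $X_k$ the sum $\sum X_k$ has law $\mu_0$.

Fix $z\in J$. For some $\varepsilon>0$ and all large $N$, the law of
$\sum_{k<N}X_k$ dominates a positive multiple of Lebesgue measure on
$[z-2\varepsilon,z+2\varepsilon]$. Indeed, the corresponding sum of exponential
variables has a positive continuous density on $\R$ in the first case, and on
$(-\infty,\rho_N)$ in the second. For large $N$, Chebyshev's inequality gives
$|\sum_{k\ge N}X_k|<\varepsilon$ with positive probability. So $f_0$ is bounded
below by a positive constant near $z$.
\end{proof}

\begin{proposition}\label{cont}
Under {\rm(\ref{stand})} we have $\exto\calP=\ext\calP$, and the conclusions of
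Theorem~{\rm\ref{main}(iii)} hold.
\end{proposition}
\begin{proof}
The measures $\mu_s$ satisfy the recursion in (\ref{rec}), and so do their
continuous densities. Hence $f_s(z)/f_0(z)$ defines $R_z\in\calP$ for every
$z\in J$, continuously in $z$. By Lemma~\ref{transform}, for almost every
$z\in J$ this is the conditional law of $S$ given $\widetilde Z=z$. From
(\ref{Zt}), (\ref{fin}) and continuity we obtain, for $z\in J$,
\begin{equation}\label{outside}
\kappa(R_z)\le\kappa_-\ \text{ if }z\le\ell,\qquad
\kappa(R_z)\ge\kappa_+\ \text{ if }z\ge r .
\end{equation}

{\it Extremality.} Let ${\mathcal K}_z$ be the set of measures induced by regular
paths along which $U\to z$. By Lemma~\ref{order}, if $z<z'$ then each member of
${\mathcal K}_z$ is dominated by each member of ${\mathcal K}_{z'}$. Since
$\kappa$ is injective on $\exto\calP$, only countably many ${\mathcal K}_z$ have
more than one element. Call $z\in(\ell,r)$ {\it good} if ${\mathcal K}_z$ has one
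element and $R_z(U(S_n)\to z)=1$. By (\ref{Zt}), almost every $z\in(\ell,r)$ is
good. For good $z$ the measure $P^S$ is $R_z$-a.s.\ constant, so $R_z$ is extreme
and ${\mathcal K}_z=\{R_z\}$.

By continuity and Lemma~\ref{closed}, $R_z$ is extreme for every $z\in(\ell,r)$
and is monotone in $z$. It is strictly monotone, because distinct good points
give mutually singular measures. Let $U\to z\in(\ell,r)$ along a path $\gamma$,
and take good points $z'<z<z''$. The coupling in Lemma~\ref{order} places every
limit point of $Q_{\gamma_n}$ between $R_{z'}$ and $R_{z''}$. Letting
$z',z''\to z$ shows that $\gamma$ induces $R_z$.

{\it Completeness.} We shall prove that
\begin{equation}\label{sup}
\sup_{z\in J}\kappa(R_z)\ge\kappa_+ .
\end{equation}
By symmetry the infimum is then at most $\kappa_-$. So $\kappa(R_z)$ takes every
value in $(\kappa_-,\kappa_+)$, and by (\ref{outside}) it does so on $(\ell,r)$.
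Lemma~\ref{cover} will then finish the proof.

If $r=\infty$, then $P^*$-a.s.\ $P^S\preceq R_z$ for any good $z>Z$, and
(\ref{sup}) follows from (\ref{span}). If $r\in J$, it follows from
(\ref{outside}). In the remaining case $r<\infty$ and $y_k=0$ for $k\ge k_0$. For
$\lambda>0$ put
$$I_\lambda(s)=\int_{-\infty}^re^{\lambda z}f_s(z)\,dz .$$
Then $I_\lambda(s)/I_\lambda(0)$ is the probability function of a mixture of the
$R_z$, $z\in J$. By (\ref{Zt}), $\mu_{(0,k_0)}$ is carried by $(-\infty,r]$. For
$t\ge k_0$, formula (\ref{L}) shows that $\mu_{(0,t+1)}$ is the convolution of
$\mu_{(0,t)}$ with the law of $-c_t\eta_0$, where $c_t>0$. Take $s_1=(0,k_0+1)$
and $s_2=(0,k_0+2)$. Then $\mu_{s_1}$ and $\mu_{s_2}$ are carried by $J$, and
$$I_\lambda(s_2)=\frac{I_\lambda(s_1)}{1+\lambda c_{k_0+1}},\qquad
I_\lambda(0)\ge d(s_1)I_\lambda(s_1).$$
Any limit point $P$ of these mixtures as $\lambda\to\infty$ therefore has
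$\phi(s_2)=0$. By (\ref{rec}), $\phi(h,t)=0$ for all $h$ and all $t\ge k_0+2$. So
$\kappa(P)\ge\kappa_+$ by (\ref{fin}), which proves (\ref{sup}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Condition (D) provides a path, either an axis or $\gamma^*$, along which
$\sum|\Delta_n|<\infty$. Both $U$ and $V$ are bounded along it, so
$E^*\Gamma<\infty$ by Lemma~\ref{dich}(a). Under (L) we have $V\le W$ everywhere,
so $E^*\Gamma\le W$ by (\ref{UV}).

Conversely, let $E^*\Gamma<\infty$. If one of the two parts of
Proposition~\ref{count} applies, then (D) holds. Suppose that neither applies.
Then $\sup y=\inf x$, and we shift this value to $0$. Both events
$\{H_\infty=\infty\}$ and $\{T_\infty=\infty\}$ have positive probability. Take a
path with infinitely many heads and $\Delta_n\to0$. It leaves column $h$ at some
level $n\ge h$, and then
$$0\le x_h-\min_{j\le h}x_j\le x_h-c_n=\Delta_n.$$
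Hence $x_h\to\inf x=0$, and symmetrically $y_t\to0$. By (\ref{Zrange}),
$\ell<\infty$ and $r>-\infty$. So (\ref{stand}) holds, and Lemma~\ref{sum} gives
(L).

We have shown that $E^*\Gamma<\infty$ iff (D) or (L) holds. Case (i) is therefore
Proposition~\ref{inf}. In case (ii) the preceding paragraph shows that
Proposition~\ref{count} applies. In case (iii), if $\ell<\infty$ and $r>-\infty$,
use Proposition~\ref{cont}. If $\ell=\infty$ or $r=-\infty$, the interval
$(\ell,r)$ is empty, and by (\ref{Zrange}) Proposition~\ref{count}(b) applies.
The last assertion of the theorem is in Lemma~\ref{dich}(c). \qed

\section{Generalized Stirling triangles}

\noindent
Let $w_1(h,t)=1$ and $w_0(h,t)=a_{h+t}+b_h>0$. As in \cite{Kerov,G}, the
probabilities of a head
\begin{equation}\label{ker}
p(h,t)=\frac{\tau-b_h}{\tau+a_{h+t}}
\end{equation}
define a measure in $\calP$ if $\tau>\sup b$, and also if $\tau=b_m$ is a strict
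record of the sequence $(b_h)$. When $\sup b<\infty$, fix $\vartheta>\sup b$ and
put
\begin{equation}\label{param}
x_h=\frac1{\vartheta-b_h},\qquad y_t=0,\qquad c_n=\frac1{\vartheta+a_n}.
\end{equation}
These parameters are bounded. The weights (\ref{weights}) are the transition
probabilities of (\ref{ker}) for $\tau=\vartheta$, so they define the same class
$\calP$. The measures (\ref{ker}) with $\tau>\sup b$ are the $P_\theta$ with
$\theta=1/(\vartheta-\tau)\in\Theta$.

\begin{corollary}\label{stir}
In every generalized Stirling triangle, $Q_{m,\infty}$ exists iff $b_m>b_h$ for
all $h<m$ or $\sum_{n\ge m}(a_n+b_m)^{-1}<\infty$. The measure $Q_{\infty,m}$
exists iff $\sum_h(a_{h+t}+b_h)<\infty$ for all $t<m$.

If $\sup b=\infty$, the boundary is $\calF$, and $Q_-=Q_+=Q_{\infty,0}$. If
$\sup b<\infty$, the boundary is given by Theorem~{\rm\ref{main}} with the
parameters {\rm(\ref{param})}. In particular, the measures {\rm(\ref{ker})} with
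$\tau>\sup b$ are extreme iff all of the following conditions fail:
\begin{itemize}
\item[\rm(a)] $\sum_n(\vartheta+a_n)^{-1}<\infty$;
\item[\rm(b)] $\sum_n\big[(\vartheta-b_n)^{-1}-(\vartheta+a_n)^{-1}\big]<\infty$;
\item[\rm(c)] $\inf b>-\infty$ and
$\sum_j(a_{n_j}+b_j)+\sum_{n\notin\{n_j\}}(\vartheta+a_n)^{-1}<\infty$, where
$n_0<n_1<\cdots$ are the indices with $a_n<\vartheta-2\inf b$;
\item[\rm(d)] $b_n\to-\infty$ and
$\sum_n\big[(\vartheta-b_n)^{-2}-(\vartheta+a_n)^{-2}\big]<\infty$.
\end{itemize}
\end{corollary}
\begin{proof}
For $\sup b<\infty$, substitute (\ref{param}) in Proposition~\ref{finite}, in its
symmetric version, and in Theorem~\ref{main}. The terms of (\ref{crit}) become
constant multiples of $(a_{h+t}+b_m)^{-1}$. Those of the symmetric series become
$1/c_{h+t}-1/x_h=a_{h+t}+b_h$. Conditions (a)--(c) are the alternatives in (D),
and (d) is (L).

Let $\sup b=\infty$. The existence of $Q_{m,\infty}$ depends only on the strip
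$h\le m$, so we may replace $b_h$ by $b_m$ for $h>m$ and use the previous case.
As $\tau\to\infty$ through the records, the measures (\ref{ker}) converge to
$Q_{\infty,0}$. Hence $Q_-=Q_+=Q_{\infty,0}$ by (\ref{fin}), and
Lemma~\ref{cover} applies. No $Q_{\infty,m}$ with $m\ge1$ exists. This agrees with
the stated criterion, since $a_h+b_h>b_h-b_0$ is unbounded.
\end{proof}

For $b_h\equiv0$ and for $a_n\equiv0$ one recovers the criteria of
\cite{Pitman,G}.

\medskip\noindent
{\bf Remark.} For $\sup b=\infty$ the argument is that of \cite{G}. There,
however, $Q_{m,\infty}$ is identified with the measure (\ref{ker}) at a record
$\tau=b_m$, and this needs the extra assumption
$\sum_n(a_n+b_0)^{-1}=\infty$. For example, take $a_n=(n+1)^2$, $b_h=h$ and
$\tau=1$. The probability of no heads at all is
$\prod_{k\ge1}k^2/(k^2+1)\in(0,1)$, so this measure is not extreme.

\medskip\noindent
{\bf Example.} Let $a_n=(n+1)^p$ and $b_h=-\alpha(h+1)^p$, where $0<\alpha<1$ and
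$p>0$. Take $\vartheta=0$. For $p\le1/2$ we are in case (i), and the measures
(\ref{ker}) are extreme. For $1/2<p\le1$ we are in case (iii) with
$(\ell,r)=\R$. For $p>1$ we have $\ell=r$, and the boundary is the countable set
$\calF$.

The value $p=1$ is the case solved in \cite{GP1}. There
$U(h,n-h)=\alpha^{-1}\log h-\log n+{\rm const}+o(1)$ as $h\to\infty$, so $z$
encodes the limit of $h_n/n^\alpha$. For $1/2<p<1$ the same computation shows
that the $R_z$ are induced by the paths with
$$h_n=\alpha^{1/(1-p)}n+(\zeta+o(1))\,n^p,$$
where $\zeta\in\R$ is an affine function of $z$. All these paths have the same
frequency of heads.

\section{Generalized Eulerian triangles and urns}

\noindent
Take $c_n\equiv0$, $x_h=1/F(h)$ and $y_t=-1/G(t)$, for arbitrary positive
functions $F$ and $G$. Then $P^*$ is the two-colour urn with feedback, in which a
head has probability $F(h)/(F(h)+G(t))$. Its boundary is given by
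Proposition~\ref{unb} or by Theorem~\ref{main}, after the substitution
(\ref{mob}) if exactly one of the sequences is unbounded.

For $x_h=h+b$ and $y_t=-(t+a)$ with $a,b>0$, the denominator in (\ref{weights})
depends only on $h+t$. So the graph is equivalent to the generalized Eulerian
triangle, and Propositions~\ref{finite} and~\ref{unb} return the boundary found in
\cite{GO,G}. They show that the boundary has the same form whenever $F$ and $G$
strictly decrease to $0$. It then consists of all $Q_{m,\infty}$, all
$Q_{\infty,m}$, and their common limit $P^*$.

Condition (L) now reads $\sum_k(F(k)^{-2}+G(k)^{-2})<\infty$. In this case $L$ is
the transform of the centred difference of the two sums of exponential clocks in
Rubin's embedding of the urn \cite{Davis}. Its inverse $f_0$ is a P\'olya
frequency function, and such functions are the classical limits of B-splines
\cite{CS}. Lemma~\ref{transform} may be seen as a substitute for the embedding
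when $(c_n)$ is not constant.

\medskip\noindent
{\bf Example.} Let $F(k)=G(k)=(k+1)^p$. For $p<0$ the boundary is of the Eulerian
type. For $0\le p\le1/2$ it consists of $\calF$ and the urns with feedback
$F+\lambda$, $G-\lambda$, where $|\lambda|<1$. For $1/2<p\le1$ it consists of
$\calF$ and the $R_z$, $z\in\R$. For $p>1$ it consists of all $Q_{m,\infty}$, all
$Q_{\infty,m}$, and their common limit, whose probability function is
$f_s(0)/f_0(0)$. The exponents $1/2$ and $1$ are the known thresholds for
eventual leadership and for monopoly under $P^*$ \cite{KK,Davis}.

\end{document}
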